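\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\K{\mathbb{K}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title{Tropical singular points by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Dickenstein and Tabera
that describes the singular points of a tropical hypersurface by means of Euler
derivatives. A single row reduction selects $d+1$ derivatives which decide
whether a given point of $\R^d$ is singular and, if it is, produces a singular
lift.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $\K$ be an algebraically closed valued field with residue characteristic
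$0$, and let $f$ be a tropical polynomial with support $A\subset\Z^d$. A point
$q$ of the tropical hypersurface $\cT(f)$ is called singular when some
polynomial over $\K$ with tropicalization $f$ has a singular zero of valuation
$q$. This notion arose in the study of tropical discriminants \cite{DFS} and of
singular plane tropical curves \cite{MMS-curves}. Dickenstein and Tabera proved
that it can be tested on $f$ alone \cite[Theorem~2.9]{DT}: $q$ is singular
exactly when it lies on the hypersurfaces of all the Euler derivatives of $f$,
which are obtained by erasing the monomials with exponent in a hyperplane.

The substantial half of their theorem is the existence of a singular lift. The
proof in \cite{DT} uses that the circuits of a linear ideal are a tropical basis
\cite{BJSST,Sturmfels}, carries this basis over to the incidence variety of
polynomials and their singular points, and obtains the lift from the fundamental
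theorem of tropical geometry (cf.~\cite{EKL}). Tabera's versions in arbitrary
characteristic \cite{Tabera-p} and over the real Puiseux series
\cite{Tabera-real} also rest on tropical bases of linear ideals. Sinichkin
\cite[Lemma~2.2]{Sinichkin}, extending \cite[Lemma~10]{MMS-surfaces}, writes
down a lift over the Puiseux series, but from a different hypothesis, in which
the necessary linear relations among the exponents are already given.

We prove the theorem directly from the definitions
(Theorem~\ref{thm:main}). We sort the exponents by the value of their monomials
at $q$ and row reduce the matrix $\widetilde A$ with columns $(1,i)$, $i\in A$.
Each of the $d+1$ resulting rows gives an Euler derivative. Either one of these
shows that $q$ is not singular, or solving for the pivot variables gives the
lift. No tropical basis, lifting theorem or result on matroids is used.

Working in a basis of extremal weight is a known device for tropical linear
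spaces; see Feichtner and Sturmfels \cite{FS}, Rinc\'on
\cite{Rincon-computing,Rincon-local}, and Draisma and Postinghel \cite{DP}. Our
contribution is to show that, in the form of a row reduction, it replaces all
the steps of the earlier proof at once. Section~\ref{sec:proof} contains the
whole argument, and Section~\ref{sec:Bergman} compares it with the works above.
In the last section we remove the hypothesis on the characteristic.

\section{Singular points through row reduction}\label{sec:proof}

Let $d\ge1$ and let $A\subset\Z^d$ be a finite set. We write $\langle S\rangle$
for the affine span of $S$ and assume, as in \cite{DT}, that
$\langle A\rangle=\R^d$. Let $\K$ be an algebraically closed field with a
valuation $\val:\K^*\to\R$ whose residue field has characteristic $0$. Thus
nonzero rational numbers have valuation $0$, and the group $\Gamma=\val(\K^*)$
is divisible. For each $\gamma\in\Gamma$ we fix an element $t_\gamma\in\K^*$ of
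valuation $\gamma$.

Consider a tropical polynomial $f=\bigoplus_{i\in A}p_i\odot w^i$. The
\emph{weight} of the exponent $i$ at $w\in\R^d$ is
\[v_i(w)=p_i+\langle i,w\rangle .\]
The hypersurface $\cT(f)$ consists of those $w$ at which at least two exponents
in the support have the least weight. We keep the convention of \cite{DT} that
the coefficients $p_i$, and the coordinates of any point to be lifted, belong to
$\Gamma$.

\begin{definition}\label{def:singular}
A point $q\in\Gamma^d$ is a \emph{singular point} of $\cT(f)$ if there are
$F=\sum_{i\in A}a_ix^i$ with $\val(a_i)=p_i$ and $b\in(\K^*)^d$ with $\val(b)=q$
such that $F$ and its partial derivatives vanish at $b$. (This forces
$q\in\cT(f)$.) The hypersurface is \emph{singular} if it has such a point.
\end{definition}

\begin{definition}\label{def:Euler}
For a nonzero affine function $L=j_1w_1+\dots+j_dw_d+\beta$ with integer
coefficients, the \emph{Euler derivative} of $f$ is
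\[\frac{\partial f}{\partial L}=\bigoplus_{i\in A,\ L(i)\ne0}p_i\odot w^i .\]
We let $\cL$ be the finite set of those $L$ with $\gcd(j_1,\dots,j_d)=1$ and
$\dim\langle A\cap\{L=0\}\rangle=d-1$.
\end{definition}

We now attach $d+1$ elements of $\cL$ to a point $q$. Write $v_i=v_i(q)$, list
$A$ by increasing weight, breaking ties arbitrarily, and let $\widetilde A$ be
the matrix with columns $(1,i)$ in this order. Bring $\widetilde A$ to reduced
row echelon form over $\Q$, and let $B\subseteq A$ index the $d+1$ pivot
columns. The row with pivot $k\in B$ is a rational combination of the rows of
$\widetilde A$, so it equals $(\lambda_k(i))_{i\in A}$ for an affine function
$\lambda_k$ with rational coefficients. A pivot is the only nonzero entry of its
column and the first nonzero entry of its row. Hence
\begin{gather}
\lambda_k(k)=1,\qquad \lambda_k(i)=0\ \text{ for } i\in B-\{k\},
\label{eq:column}\\
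\lambda_k(i)\neq0\ \Longrightarrow\ v_i\ge v_k \qquad (i\in A).\label{eq:row}
\end{gather}
By \eqref{eq:column}, $\{\lambda_k=0\}$ is the hyperplane spanned by the $d$
affinely independent lattice points $B-\{k\}$. Scale $\lambda_k$ so that its
linear part is a primitive integer vector. The constant term is then an integer
too, and we get a function $L_k\in\cL$.

The next statement is \cite[Theorem~2.9]{DT}, with the additional condition iv).

\begin{theorem}\label{thm:main}
For $q\in\Gamma^d$, the following are equivalent:
\begin{itemize}
\item[i)] $q$ is a singular point of $\cT(f)$;
\item[ii)] $q\in\cT(\frac{\partial f}{\partial L})$ for all $L$;
\item[iii)] $q\in\cT(\frac{\partial f}{\partial L})$ for all $L\in\cL$;
\item[iv)] $q\in\cT(\frac{\partial f}{\partial L_k})$ for the $d+1$ pivots
$k\in B$.
\end{itemize}
Moreover, $\bigcap_L\cT(\frac{\partial f}{\partial L})=
\bigcap_{L\in\cL}\cT(\frac{\partial f}{\partial L})$ in $\R^d$, and this set is
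nonempty if and only if $\cT(f)$ is singular.
\end{theorem}

\begin{proof}
Given any $b$ of valuation $q$, change the unknown coefficients $a_i$ of $F$ to
$y_i=a_ib^i$. Then $F(b)=\sum_i y_i$ and
$b_j\frac{\partial F}{\partial x_j}(b)=\sum_i i_jy_i$. So i) says that
\begin{equation}\label{eq:system}
\widetilde A\,y=0 \text{ has a solution with } \val(y_i)=v_i
\text{ for all } i\in A.
\end{equation}
Such a solution satisfies $\sum_iL(i)y_i=0$ for every $L$. The terms with
$L(i)\ne0$ have valuation $v_i$, and a vanishing sum cannot have a unique term
of least valuation. Thus i) implies ii). Clearly ii) implies iii), and iii)
implies iv).

Assume iv). In reduced form, the system $\widetilde Ay=0$ reads
\begin{equation}\label{eq:solve}
y_k=-\sum_{i\in A-B}\lambda_k(i)\,y_i,\qquad k\in B.
\end{equation}
Give the free variables the values $y_i=z_it_{v_i}$, where the $z_i$,
$i\in A-B$, are integers. By \eqref{eq:row},
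\[y_k=-\ell_k(z)\,t_{v_k}+(\text{terms of valuation}>v_k),\qquad
\ell_k(z)=\sum_{i\in A-B,\ v_i=v_k}\lambda_k(i)\,z_i .\]
Again by \eqref{eq:row}, the least weight in $\frac{\partial f}{\partial L_k}$
is $v_k$. By iv), there is a second exponent $i\ne k$ with $\lambda_k(i)\ne0$
and $v_i=v_k$, and $i\notin B$ by \eqref{eq:column}. So no $\ell_k$ is the zero
form, and we can choose the integers $z_i$ so that the nonzero polynomial
$\prod_i z_i\prod_k\ell_k(z)$ does not vanish. Then $\val(y_i)=v_i$ for all
$i\in A$, which is \eqref{eq:system}. This proves the equivalence.

If $\Gamma=\R$, the last sentence of the theorem follows at once. In general,
conditions ii) and iii) do not mention $\K$, and we have not yet used that $\K$
is algebraically closed. Applying the above to a field with value group $\R$,
such as the field of quotients of finite sums $\sum c_\gamma t^\gamma$ with
$c_\gamma\in\Q$ and $\gamma\in\R$, we see that the two intersections agree.

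It remains to show that if this intersection contains a point $q\in\R^d$, then
it contains a point of $\Gamma^d$. It contains the polyhedron
\[P=\{w\in\R^d:\ v_i(w)\le v_{i'}(w)\text{ whenever }v_i(q)\le v_{i'}(q)\},\]
because exponents of least weight in a subset of $A$ at $q$ remain so at every
$w\in P$. This polyhedron contains $q$, and it contains no line, since the
differences $i-i'$ span $\R^d$. So $P$ has a vertex. A vertex is the unique
solution of $d$ equations of the form $\langle i-i',w\rangle=p_{i'}-p_i$, and it
lies in $\Gamma^d$ by Cramer's rule, as $\Gamma$ is divisible.
\end{proof}

The assumption $\langle A\rangle=\R^d$ only simplifies the notation. Without it,
one omits the functions $L$ that vanish on all of $A$, replaces $d-1$ by
$\dim\langle A\rangle-1$ in the definition of $\cL$, and discards the zero rows
of the echelon form. The vertex of $P$ is replaced by a minimal nonempty face.
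This is the solution set of equations of the same form, so it also meets
$\Gamma^d$.

The proof is an algorithm, which we run on \cite[Example~2.10]{DT}.

\begin{example}\label{ex:lift}
Let $A=\{(0,0),(1,1),(2,2),(1,0),(0,2),(2,0)\}$, with $p_{(0,2)}=6$ and all
other $p_i=0$. We work over the Puiseux series, with $t_\gamma=t^\gamma$. At
$q=(2,-2)$ the weights are $0,0,0,2,2,4$, and the row reduction is
\[\widetilde A=\begin{pmatrix}1&1&1&1&1&1\\0&1&2&1&0&2\\0&1&2&0&2&0\end{pmatrix}
\ \longrightarrow\
\begin{pmatrix}1&0&-1&0&1&-1\\0&1&2&0&2&0\\0&0&0&1&-2&2\end{pmatrix}.\]
The rows are the values of $1-w_1$, $w_2$ and $w_1-w_2$. In each of them the
first two nonzero entries have the same weight, so $q$ is singular. Taking all
$z_i=1$ in \eqref{eq:solve} gives
\[y=(1-t^2+t^4,\ -2-2t^2,\ 1,\ 2t^2-2t^4,\ t^2,\ t^4).\]
With $b=(t^2,t^{-2})$ and $a_i=y_ib^{-i}$ we get
\[F=(1-t^2+t^4)-(2+2t^2)x_1x_2+x_1^2x_2^2+(2-2t^2)x_1+t^6x_2^2+x_1^2,\]
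which is the lift exhibited in \cite{DT}. At $q=(1,-1)$ the last two columns
change places and the pivots stay the same. The nonzero entries of the third row
now have weights $1,2,4$, so this point is not singular.
\end{example}

\section{Pivots and the co-Bergman fan}\label{sec:Bergman}

Here we indicate how the proof sits among earlier results, none of which was
used above. By \eqref{eq:system}, $q$ is singular when the vector
$v=(v_i)_{i\in A}$ belongs to the tropicalization of $\ker(\widetilde A)$, the
co-Bergman fan of $\widetilde A$. This reformulation is the starting point of
\cite{DFS}, \cite{MMS-curves} and \cite{DT}.

In matroid terms, $B$ is the basis of least weight that the greedy algorithm
selects among the columns of $\widetilde A$. Its complement is a basis of
greatest weight of the dual matroid, whose fundamental circuits are the supports
of the reduced rows. The equivalence of iii) and iv) is therefore a case of a
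theorem of Feichtner and Sturmfels \cite{FS}, which Rinc\'on reproved by circuit
elimination \cite[Theorem~2.2]{Rincon-computing}. The same greedy choice appears
in \cite[Remark~2.2]{DP}. In algebraic terms, the reduced rows are a reduced
Gr\"obner basis of the linear ideal of $\ker(\widetilde A)$. Our proof passes
from iv) straight to the lift, so it never has to compare fundamental circuits
with arbitrary circuits, or circuits with arbitrary elements of the ideal.

Other direct ways of lifting points of tropical linear spaces are known. Speyer
\cite[Section~4]{Speyer} uses Pl\"ucker coordinates and the reduction of the
linear space to the residue field. Tabera \cite[Section~3]{Tabera-real}, who
must also control signs, uses a double induction and Gaussian elimination on a
matrix of partial lifts.

The elementary result closest to Theorem~\ref{thm:main} is
\cite[Lemma~2.2]{Sinichkin}. In our notation, its condition is that for every
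weight $\gamma$ some combination of the columns of weight $\gamma$, with all
coefficients nonzero, lies in the span of the lighter columns. To deduce this
from iii), one still has to show that a column outside the span of the other
columns of no greater weight is separated from them by a function in $\cL$, and
then to merge the relations obtained for the individual columns, one level at a
time. The echelon form makes these steps unnecessary, since its rows are the
separating functions and its free columns are the relations, for all levels
together.

Finally, the algorithm in \cite[Section~4]{DT} also scans $A$ by increasing
weight, building a flag of subsets. There, its correctness is a consequence of
the theorem, whereas here the scan is the proof.

\section{Singular points in arbitrary characteristic}\label{sec:char}

Let now $\K$ be any field with a real valuation and infinite residue field, for
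instance an algebraically closed one. We keep Definition~\ref{def:singular}.
Following \cite{Tabera-p}, for an integral affine function $L$ whose values on
$A$ are not all zero in $\K$, we set
\[\frac{\partial f}{\partial L}=\bigoplus_{i\in A,\ L(i)\neq0\text{ in }\K}
\bigl(\val(L(i))+p_i\bigr)\odot w^i .\]
For algebraically closed $\K$, the equivalence below is
\cite[Theorem~3.2]{Tabera-p}. The proof of Theorem~\ref{thm:main} applies once
the pivots are chosen with regard to the valuations of the minors.

\begin{theorem}\label{thm:char}
A point $q\in\Gamma^d$ is a singular point of $\cT(f)$ if and only if
$q\in\cT(\frac{\partial f}{\partial L})$ for all $L$. For each $q$ it suffices
to test at most $d+1$ functions, taken from a finite list that depends only on
$A$ and on the characteristic of $\K$.
\end{theorem}

\begin{proof}
The reduction to \eqref{eq:system} and the direct implication go as before,
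since $\val(L(i)y_i)=\val(L(i))+v_i$. For the converse, read $\widetilde A$ over
the prime field of $\K$ and keep $r\le d+1$ rows that form a basis of its row
space. Among the subsets $B\subseteq A$ of size $r$ with nonzero minor $D_B$,
choose one that minimizes $\val(D_B)+\sum_{k\in B}v_k$, and multiply on the left
by the inverse of the corresponding submatrix. The resulting rows $\lambda_k$,
$k\in B$, satisfy \eqref{eq:column}, and the system becomes \eqref{eq:solve}.
Clearing denominators, or lifting coefficients from a finite prime field to
$\Z$, we write $\lambda_k$ as a nonzero multiple of $(L_k(i))_{i\in A}$, with
$L_k$ integral and depending only on $B$ and $k$.

For $i\notin B$, Cramer's rule gives
$\lambda_k(i)=\pm D_{(B-\{k\})\cup\{i\}}/D_B$. By the choice of $B$,
\[\val(\lambda_k(i))+v_i\ge v_k .\]
Suppose that $q\in\cT(\frac{\partial f}{\partial L_k})$ for all $k\in B$. Then,
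for each $k$, equality holds for some $i\notin B$. Put $y_i=z_it_{v_i}$ for
$i\notin B$, with $\val(z_i)=0$. By \eqref{eq:solve}, each $y_k/t_{v_k}$ has
nonnegative valuation, and its residue is a nonzero linear form in the residues
of the $z_i$. As the residue field is infinite, we can choose nonzero residues
at which none of these forms vanishes. This gives \eqref{eq:system}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJSST}
T.~Bogart, A.~N. Jensen, D.~Speyer, B.~Sturmfels, and R.~R. Thomas.
\newblock Computing tropical varieties.
\newblock {\em J. Symbolic Comput.}, 42(1-2):54--73, 2007.

\bibitem{DFS}
A.~Dickenstein, E.~M. Feichtner, and B.~Sturmfels.
\newblock Tropical discriminants.
\newblock {\em J. Amer. Math. Soc.}, 20(4):1111--1133, 2007.

\bibitem{DT}
A.~Dickenstein and L.~F. Tabera.
\newblock Singular tropical hypersurfaces.
\newblock arXiv:1012.5812, 2010.

\bibitem{DP}
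J.~Draisma and E.~Postinghel.
\newblock Faithful tropicalisation and torus actions.
\newblock arXiv:1404.4715, 2014.

\bibitem{EKL}
M.~Einsiedler, M.~Kapranov, and D.~Lind.
\newblock Non-{A}rchimedean amoebas and tropical varieties.
\newblock {\em J. Reine Angew. Math.}, 601:139--157, 2006.

\bibitem{FS}
E.~M. Feichtner and B.~Sturmfels.
\newblock Matroid polytopes, nested sets and {B}ergman fans.
\newblock arXiv:math/0411260, 2004.

\bibitem{MMS-curves}
H.~Markwig, T.~Markwig, and E.~Shustin.
\newblock Tropical curves with a singularity in a fixed point.
\newblock arXiv:0909.1827, 2009.

\bibitem{MMS-surfaces}
H.~Markwig, T.~Markwig, and E.~Shustin.
\newblock Tropical surface singularities.
\newblock arXiv:1106.2676, 2011.

\bibitem{Rincon-computing}
F.~Rinc\'on.
\newblock Computing tropical linear spaces.
\newblock arXiv:1109.4130, 2011.

\bibitem{Rincon-local}
F.~Rinc\'on.
\newblock Local tropical linear spaces.
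\newblock arXiv:1211.5338, 2012.

\bibitem{Sinichkin}
U.~Sinichkin.
\newblock Enumeration of algebraic and tropical singular hypersurfaces.
\newblock arXiv:2011.02346, 2020.

\bibitem{Speyer}
D.~E. Speyer.
\newblock Tropical linear spaces.
\newblock arXiv:math/0410455, 2004.

\bibitem{Sturmfels}
B.~Sturmfels.
\newblock {\em Solving systems of polynomial equations}, volume~97 of {\em CBMS
Regional Conference Series in Mathematics}.
\newblock American Mathematical Society, 2002.

\bibitem{Tabera-real}
L.~F. Tabera.
\newblock On real tropical bases and real tropical discriminants.
\newblock arXiv:1311.2211, 2013.

\bibitem{Tabera-p}
L.~F. Tabera.
\newblock The tropical discriminant in positive characteristic.
\newblock arXiv:1403.1051, 2014.

\end{thebibliography}
\end{document}
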